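\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title[Conjugate functions in Lumer's Hardy spaces]{Conjugate functions
in Lumer's Hardy spaces on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A35, 31C10, 42A50, 46J15.}
\keywords{Hardy spaces, pluriharmonic majorants, conjugate functions,
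representing measures.}

\begin{document}

\begin{abstract}
This article determines the exponents for which the theorem of M.~Riesz on
conjugate functions holds in Lumer's Hardy spaces, the spaces defined by
pluriharmonic majorants. On the unit ball of $\CC^n$, $n\ge2$, it holds if
and only if $p$ is an even integer. We also find the exact loss for the
other exponents. If $p>1$, $2m<p<2m+2$, and $|\re f|^p$ has a pluriharmonic
majorant, then so has $|f|^p\log^{-s}(e+|f|)$ for every
$s>(p-2m)(2m+2-p)/(2p)$, and this fails at the endpoint. The counterexamples
come from a general theorem which transplants one-variable representing
measures that are not Jensen measures into the ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic function $f$ on the unit disc belongs to $H^p$ exactly when
$|f|^p$ has a harmonic majorant. In these terms, the theorem of
M.~Riesz~\cite{Ri} says that for $1<p<\infty$ the function $|f|^p$ has a
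harmonic majorant as soon as $|\re f|^p$ has one.

In several variables, harmonic functions are not preserved by holomorphic
changes of coordinates. G.~Lumer~\cite{Lu} therefore introduced the space
$(LH)^p(\Omega)$ of holomorphic functions $f$ on a domain
$\Omega\subset\CC^n$ for which $|f|^p$ has a \emph{pluriharmonic} majorant.
These spaces are biholomorphically invariant. On the ball they were studied by
W.~Rudin \cite{Ru1}, \cite[Section~7.4]{Ru2}. The question considered here is
whether Riesz's theorem holds for them:
\begin{equation}\label{R}
|\re f|^p\ \text{has a pluriharmonic majorant}
\ \Longrightarrow\ f\in(LH)^p(\Omega). \tag{${\rm R}_p$}
\end{equation}
The closest earlier results are as follows.

(i) For $1<p<\infty$ there is a superharmonic function $g$ on $\CC$ with
$|\zeta|^p\le C_p|\re\zeta|^p+g(\zeta)$; see M.~Ess\'en~\cite{E} and the
account of B.~Cole's work in~\cite{G}. So the hypothesis of \eqref{R} always
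gives $|f|^p$ a pluri\emph{super}harmonic majorant.

(ii) With harmonic majorants in place of pluriharmonic ones, the theorem
holds in several variables. See E.L.~Stout~\cite{S} and, for arbitrary
domains, B.-Y.~Chen~\cite{C}.

(iii) For even integers $p$, Riesz's original argument proves \eqref{R} on
every domain (Proposition~\ref{even} below). For Lumer's spaces on plane
domains, M.~Markovi\'c~\cite{M} found the best constant when $p=2$. The
corresponding conjecture for all $p$ is studied by Markovi\'c and
P.~Melentijevi\'c~\cite{MM}.

(iv) K.~Yabuta~\cite{Y} and H.~K\"onig~\cite{K} showed that, when $p$ is not
an even integer, Riesz's inequality can fail in $L^p(\nu)$ for an individual
representing measure $\nu$ of a function algebra.

None of these decides \eqref{R} in several variables when $p$ is not even,
and we have found no treatment of that case. The examples in (iv) do not
suffice, because Lumer's norm is a supremum over \emph{all} representing
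measures. Indeed, bad representing measures exist on the closed disc, where
\eqref{R} is true.

We settle the question for the unit ball $B_n$, $n\ge2$. For $1<p<\infty$
not an even integer, let $m\ge0$ be the integer with $2m<p<2m+2$, and put
\begin{equation}\label{sigma}
\sigma(p):=\frac{(p-2m)(2m+2-p)}{2p}\in\Big(0,\frac12\Big).
\end{equation}
We prove the following.

($\alpha$) The implication \eqref{R} fails on $B_n$ for every such $p$. It
fails even if $|f|^p$ is divided by $\log^{\sigma(p)}(e+|f|)$
(Theorem~\ref{negative}). This is proved in Section~\ref{s:neg}.

($\beta$) Division by any higher power of the logarithm gives a true
statement, on every simply connected domain (Theorem~\ref{positive}). The
proof, in Section~\ref{s:pos}, decomposes the domain into level sets of a
holomorphic majorant and interpolates on each of them between the even
exponents $2m$ and $2m+2$.

($\gamma$) Behind ($\alpha$) is a general principle
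(Theorem~\ref{transfer}, proved in Section~\ref{s:transfer}). An extremal
function that measures the size of pluriharmonic majorants on $B_2$ satisfies
the super-mean value inequality along analytic discs, not only for Jensen
measures but for all representing measures.

The use of an extremal function is in the spirit of Burkholder's
method~\cite{Bu}, and of the disc envelopes of Poletsky~\cite{P} and of Bu and
Schachermayer~\cite{BS}, which concern Jensen measures. Our construction uses
the geometry of the ball, and we do not decide \eqref{R} on the polydisc.

Below, $C$ and $c$ are positive constants whose values may change from line
to line, and $X\lesssim Y$ means $X\le CY$.

\section{Definitions, and statements of main results}

\subsection{The theorem of M.~Riesz}
We write $\cO(\Omega)$ for the holomorphic functions on $\Omega$. For
$s\ge0$ and $r\ge0$ put
\[
\Psi_s(r):=\frac{r^p}{\log^s(e+r)}.
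\]
If $s\le1$, then $\Psi_s$ is increasing, and for each fixed $r_0\ge0$
\begin{equation}\label{shift}
\Psi_s(r+r_0)\le C\big(\Psi_s(r)+1\big),\qquad r\ge0.
\end{equation}
We first recall the classical case.

\begin{prop}\label{even}
If $p$ is a positive even integer, then \eqref{R} holds on every domain.
\end{prop}

\begin{proof}
We have $|\zeta|^p\le C|\re\zeta|^p+2(-1)^{p/2}\re\zeta^p$ on $\CC$. By
homogeneity it suffices to check this for $|\zeta|=1$. Near $\pm i$ the last
term is at least $1$, and elsewhere $|\re\zeta|\ge c$. So if $U$ is a
pluriharmonic majorant of $|\re f|^p$, then $CU+2(-1)^{p/2}\re f^p$ is one
of $|f|^p$.
\end{proof}

\begin{theorem}\label{negative}
Let $n\ge2$, and let $p\in(1,\infty)$ not be an even integer. There is
$f\in\cO(B_n)$ such that $|\re f|^p$ has a pluriharmonic majorant on $B_n$,
while $\Psi_{\sigma(p)}(|f|)$ has none.
\end{theorem}

\begin{theorem}\label{positive}
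Let $\Omega\subset\CC^n$ be a simply connected domain, and let
$p\in(1,\infty)$ not be an even integer. If $f\in\cO(\Omega)$ and $|\re f|^p$
has a pluriharmonic majorant, then $\Psi_s(|f|)$ has a pluriharmonic majorant
for every $s>\sigma(p)$.
\end{theorem}

Since $\Psi_s(r)\le r^p$, Proposition~\ref{even} and Theorem~\ref{negative}
give the answer to our question.

\begin{cor}
Let $n\ge2$ and $1<p<\infty$. Then \eqref{R} holds on $B_n$ if and only if $p$
is an even integer.
\end{cor}

\begin{remark}
Let $(Lh)^p$ be the space of real pluriharmonic $u$ on $B_n$ for which
$\|u\|^p:=\inf U(0)$ is finite, where $U$ runs over the pluriharmonic
majorants of $|u|^p$. By the proof of Proposition~\ref{even}, conjugation is
bounded on $(Lh)^2$ and on $(Lh)^4$. By Theorem~\ref{negative}, it does not
map $(Lh)^p$ into itself when $2<p<4$ and $n\ge2$. So none of these
intermediate spaces is an interpolation space between $(Lh)^2$ and $(Lh)^4$.
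\end{remark}

\subsection{The transfer theorem}
Let $\DD$ be the unit disc, and let $B:=B_2$, with coordinates $(z,w)$. Fix an
open set $\cU\subset\CC^d$ and a continuous function $\psi:\cU\to[0,\infty)$.
Let $\cG$ be the space of $\CC^d$-valued maps that are holomorphic near
$\overline B$ and divisible by $w^4$. For a function $\varphi\ge0$ on $B$ put
\[
\ell(\varphi):=\inf\{U(0):\ U\text{ is pluriharmonic and }U\ge\varphi
\text{ on }B\}.
\]

\begin{definition}
For $\xi\in\cU$ define
\[
V(\xi):=\sup\big\{\ell\big(\psi(\xi+G)\big):\ G\in\cG,\
\xi+G(\overline B)\subset\cU\big\}\in[0,\infty].
\]
\end{definition}

Taking $G=0$ shows that $V\ge\psi$. For fixed $G$, the quantity
$\ell(\psi(\xi+G))$ is finite, is defined on an open set of $\xi$, and is
continuous in $\xi$, because $\psi$ is uniformly continuous on compact sets.
Hence $V$ is lower semicontinuous.

\begin{definition}
A positive measure $\mu$ with compact support in $\DD$ is
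\emph{sub-representing} if $\int U\,d\mu\le U(0)$ for every harmonic function
$U\ge0$ on $\DD$.
\end{definition}

By the Herglotz representation, this means that
$\int P(a,\omega)\,d\mu(a)\le1$ for all $|\omega|=1$, where
$P(a,\omega)=1+2\re\sum_{l\ge1}(a\overline\omega)^l$ is the Poisson kernel.

\begin{theorem}\label{transfer}
Let $\gamma$ be holomorphic near $\overline\DD$, with
$\gamma(\overline\DD)\subset\cU$, and let $\mu$ be sub-representing. Then
\[
V(\gamma(0))\ge\int V(\gamma(a))\,d\mu(a).
\]
\end{theorem}

\section{Proof of the transfer theorem}\label{s:transfer}

We first show that a nearly extremal map in the definition of $V$ can be
concentrated near the circle $\{|z|=1,\ w=0\}$. We then attach such maps along
parallel discs $\{w=b\}$.

Let $\rho(x,z)=|x-z|/|1-\overline xz|$, and let $d=\operatorname{artanh}\rho$
be the hyperbolic distance in $\DD$. A set is \emph{$R$-separated} if its
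points are at mutual distance $d\ge R$. For $b\in\DD$ we use the automorphisms
\begin{align*}
A_b(z,w)&:=\Big(\frac{z-b}{1-\overline bz},\
\frac{\sqrt{1-|b|^2}\,w}{1-\overline bz}\Big),\\
Q_b(z,w)&:=\Big(\frac{\sqrt{1-|b|^2}\,z}{1-\overline bw},\
\frac{w-b}{1-\overline bw}\Big)
\end{align*}
of $B$. They are holomorphic near $\overline B$, and $A_b(b,0)=Q_b(0,b)=0$. Put
\[
N_\eps:=\{(z,w)\in\overline B:\ |z|>1-\eps\}.
\]
On $N_\eps$ we have $|w|^2<2\eps$. Hence
\begin{equation}\label{slab}
Q_b^{-1}(N_\eps)\subset\{(z,w):\ |w-b|<3\sqrt\eps\}.
\end{equation}

The first lemma is a finite form of a familiar sampling property of
nontangentially dense sets; compare \cite{BSZ} and \cite{Bo}.

\begin{lemma}\label{sample}
Let $R\ge2$ and $0<\delta<1$. There is a finite $R$-separated set
$E\subset\{1-\delta<|x|<1\}$ such that $U(0)\ge(1-\delta)\min_EU$ for every
harmonic function $U\ge0$ on $\DD$.
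\end{lemma}

\begin{proof}
Let $\{x_1,x_2,\dots\}$ be a maximal $R$-separated subset of the annulus
$\{1-\delta<|x|<1\}$. Every point of the annulus is within distance $R$ of
some $x_j$. So every point of the unit circle is a nontangential limit of a
subsequence of $(x_j)$.

Suppose that no set $\{x_1,\dots,x_k\}$ works. Then there are harmonic
functions $U_k\ge0$ with $U_k(0)<1-\delta$ and $U_k(x_j)\ge1$ for $j\le k$. By
Harnack's theorem, a subsequence converges to a harmonic function $U\ge0$ with
$U(0)\le1-\delta$ and $U(x_j)\ge1$ for all $j$. The nontangential limits of $U$
exist almost everywhere and are at least $1$. Thus $U(0)\ge1$, a contradiction.
\end{proof}

\begin{lemma}\label{concentrate}
Let $\xi\in\cU$, and let $T<V(\xi)$ be a real number. There is a compact set
$K\subset\cU$ with the following property. For every sufficiently small
$\eps>0$ there is $H\in\cG$ such that
\begin{enumerate}
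\item[(a)] $\dist(\xi+H,K)\le\eps$ on $\overline B$, and in particular
$\xi+H(\overline B)\subset\cU$;
\item[(b)] $|H|\le\eps$ on $\overline B\setminus N_\eps$;
\item[(c)] $U(0)\ge T$ for every pluriharmonic function $U\ge0$ on $B$ that
satisfies $U\ge\psi(\xi+H)$ on $B\cap N_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $G\in\cG$ with $K:=\xi+G(\overline B)\subset\cU$ and
$T':=\ell(\psi(\xi+G))>T$. Note that $\xi\in K$, and that $|G|\le M|w|^4$ on
$\overline B$ for some $M$. Fix $\eps>0$ such that the closed
$\eps$-neighbourhood of $K$ lies in $\cU$.

Let $R$ be large. Choose $\delta\in(0,1/R)$ so small that
\begin{equation}\label{far}
d(x,z)\ge R/2\quad\text{whenever }1-\delta<|x|<1\text{ and }|z|\le1-\eps.
\end{equation}
Take $E$ from Lemma~\ref{sample}, and set
\[
H:=\sum_{x\in E}G\circ A_x\in\cG.
\]
Since $|w|^2\le1-|z|^2$ on $\overline B$, we have $H=0$ when $|z|=1$, while for
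$|z|<1$
\[
|G\circ A_x(z,w)|\le M\big(1-\rho(x,z)^2\big)^2\le16Me^{-4d(x,z)}.
\]
The hyperbolic discs of radius $1$ about the points of $E$ are disjoint.
Comparing areas, at most $Ce^{2r}$ points of $E$ lie within distance $r$ of $z$.
Therefore
\begin{equation}\label{tail}
\sum_{x\in E,\ d(x,z)\ge R/2}|G\circ A_x(z,w)|\le CMe^{-R},
\end{equation}
with an absolute constant $C$. At most one $x\in E$ has $d(x,z)<R/2$, and by
\eqref{far} there is none if $|z|\le1-\eps$. This proves (a) and (b) for large
$R$.

Let $U$ be as in (c), let $x\in E$, and put $r=\tanh(R/2)$. On $A_x^{-1}(rB)$
we have $d(x,z)<R/2$. So this set lies in $N_\eps$, and on it
$|H-G\circ A_x|\le CMe^{-R}$ by \eqref{tail}. By the uniform continuity of $G$
on $\overline B$ and of $\psi$ near $K$, for all $y\in B$
\[
U\big(A_x^{-1}(ry)\big)\ge\psi\big(\xi+G(ry)\big)-o(1)
\ge\psi\big(\xi+G(y)\big)-o(1).
\]
Here $o(1)\to0$ as $R\to\infty$, uniformly in $U$, $x$ and $y$. The left side
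is pluriharmonic in $y$, so $U(x,0)\ge T'-o(1)$. Applying Lemma~\ref{sample} to
$U(\cdot,0)$ gives $U(0)\ge(1-\delta)(T'-o(1))$. This exceeds $T$ when $R$ is
large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
\textbf{Step 1.} Suppose that $\mu$ is supported on a finite subset of
$\DD\setminus\{0\}$. Distribute the mass of each atom equally among its four
fourth roots. This gives a measure $\sum_j\pi_j\delta_{b_j}$, with distinct
points $b_j\ne0$. It is again sub-representing: if $U\ge0$ is harmonic, then
$\frac14\sum_{k=0}^3U(i^kb)$ is a non-negative harmonic function of $b^4$.

Put $\xi_j=\gamma(b_j^4)$, and choose real numbers $T_j<V(\xi_j)$. It suffices
to show that $V(\gamma(0))\ge\sum_j\pi_jT_j$.

Let $K_j$ be the compact set given by Lemma~\ref{concentrate} for
$(\xi_j,T_j)$. Let $\delta>0$ be so small that the slabs
\[
S_j:=\{(z,w)\in\overline B:\ |w-b_j|<\delta\}
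\]
are disjoint and the lemma applies with $\eps=\delta^2/9$. Let $H_j$ be the
resulting maps. By (a), they are bounded independently of $\delta$. Define
\[
G(z,w):=\gamma(w^4)-\gamma(0)
+\sum_j\Big(\frac w{b_j}\Big)^4H_j\circ Q_{b_j}(z,w).
\]
Then $G\in\cG$. By \eqref{slab} and (b), $|H_j\circ Q_{b_j}|\le\eps$ off $S_j$.
On $S_j$ we have $\gamma(w^4)=\xi_j+O(\delta)$ and $(w/b_j)^4=1+O(\delta)$.
Consequently
\begin{equation}\label{pieces}
\gamma(0)+G=
\begin{cases}
\xi_j+H_j\circ Q_{b_j}+O(\delta)&\text{on }S_j,\\
\gamma(w^4)+O(\delta)&\text{on }\overline B\setminus\bigcup_jS_j,
\end{cases}
\end{equation}
with constants independent of $\delta$. So $\gamma(0)+G$ takes its values
within $O(\delta)$ of the fixed compact set
$\gamma(\overline\DD)\cup\bigcup_jK_j$, and hence in $\cU$ when $\delta$ is
small.

Let $U$ be a pluriharmonic majorant of $\psi(\gamma(0)+G)$ on $B$. By
\eqref{pieces} and \eqref{slab}, there are numbers $\kappa(\delta)\ge0$,
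independent of $U$ and tending to $0$ with $\delta$, such that
\[
U\circ Q_{b_j}^{-1}+\kappa(\delta)\ge\psi(\xi_j+H_j)
\quad\text{on }B\cap N_\eps.
\]
Thus $U(0,b_j)\ge T_j-\kappa(\delta)$ by (c). Since $U(0,\cdot)$ is harmonic
and non-negative on $\DD$,
\[
U(0)\ge\sum_j\pi_jU(0,b_j)\ge\sum_j\pi_jT_j-\kappa(\delta).
\]
Take the infimum over $U$, and let $\delta\to0$.

\smallskip
\textbf{Step 2.} Now let $\mu$ be arbitrary. The function $V\circ\gamma$ is
non-negative and lower semicontinuous on $\overline\DD$. So it suffices to
prove $V(\gamma(0))\ge\int v\,d\mu$ for continuous $v$ with
$0\le v\le V\circ\gamma$.

Partition the support of $\mu$ into finitely many non-empty Borel sets $Y_j$ of
diameter less than $\delta$, and choose $a_j\ne0$ within $\delta$ of $Y_j$. By
Harnack's inequality there is $\kappa(\delta)\to0$ such that
$(1+\kappa(\delta))^{-1}\sum_j\mu(Y_j)\delta_{a_j}$ is sub-representing. Step~1
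gives
\[
(1+\kappa(\delta))\,V(\gamma(0))\ge\sum_j\mu(Y_j)v(a_j).
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Failure of the theorem of M.~Riesz}\label{s:neg}

In this section we prove Theorem~\ref{negative}. Fix $p$ and $m$ as in
\eqref{sigma}, and write $\sigma=\sigma(p)$ and $\Psi=\Psi_\sigma$. Expanding
\eqref{sigma} gives
\begin{equation}\label{identity}
1-\sigma=\frac{2m}p+\frac{(p-2m)^2}{2p}.
\end{equation}
We apply Theorem~\ref{transfer} with
\[
\cU=\cT:=\{(\zeta,\tau)\in\CC^2:\ \re\tau>|\re\zeta|^p\},\qquad
\psi(\zeta,\tau):=\Psi(|\zeta|).
\]
The reason for this choice is that if $(f,h)$ maps into $\cT$, then $\re h$ is
a pluriharmonic majorant of $|\re f|^p$.

We need measures for which $|\re a|$ is small, while $|a|$ is often much
larger. The following is a quantitative example of the kind found in
\cite{Y} and \cite{K}.

\begin{lemma}\label{measure}
For small $\eps>0$ put $r=\eps^{1/p}$ and $\eta=\eps^{(p-2m)/(2p)}$. There is a
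sub-representing measure $\mu$, of total mass at least $1-2\eps$, such that
$|\re a|\le r$ on the support of $\mu$ and
\[
\mu(\{i\eta\})\,\eta^p=\mu(\{-i\eta\})\,\eta^p\ge c\,\eps^{1-\sigma}.
\]
Here $c>0$ depends only on $p$.
\end{lemma}

\begin{proof}
We have $r<\eta$, and we may assume $\eta^2\le1/2$. Put $c_0=1/(2m+2)$ and
$\theta=c_0(r/\eta)^{2m}$. By \eqref{identity},
\[
\theta\eta^p=c_0\eps^{1-\sigma},\qquad\text{and also}\qquad
\theta\eta^{2m+2}=c_0\eps.
\]
Let $\mu_0$ be the sum of $\frac\theta2(\delta_{i\eta}+\delta_{-i\eta})$ and the
measure on the circle $a=re^{it}$ whose density with respect to $dt/2\pi$ is
\[
1-\theta-2\theta\sum_{j=1}^m(-1)^j(\eta/r)^{2j}\cos2jt.
\]
Since $\theta(\eta/r)^{2j}\le c_0$ for $0\le j\le m$, this density is at least
$1-(2m+1)c_0>0$. So $\mu_0$ is a probability measure. Its moments
$\int a^l\,d\mu_0$ vanish for odd $l$ and for $l=2,4,\dots,2m$. For $l=2j>2m$
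they equal $(-1)^j\theta\eta^{2j}$. Hence
\[
\int P(a,\omega)\,d\mu_0(a)\le1+2\theta\sum_{j>m}\eta^{2j}
\le1+4c_0\eps\le1+2\eps,
\]
and $\mu:=\mu_0/(1+2\eps)$ has the required properties.
\end{proof}

\begin{prop}\label{infinite}
There is $t>0$ such that $V(0,t)=\infty$.
\end{prop}

\begin{proof}
Both $\cT$ and $\psi$ are invariant under imaginary translations of $\tau$, so
$V(\zeta,\tau)$ depends only on $\zeta$ and $\re\tau$. Apply
Theorem~\ref{transfer} to affine discs in the variable $\tau$, with $\mu$ the
normalized arc length on a circle centred at $0$. This shows that
$V(\zeta,\cdot)$ is superharmonic or identically $\infty$ on the half-plane
$\re\tau>|\re\zeta|^p$. Therefore
\begin{equation}\label{concave}
t\mapsto V(\zeta,t)\ \text{is concave or identically $\infty$ on }
(|\re\zeta|^p,\infty).
\end{equation}

Put
\[
\eps_k:=\frac1{k(\log k)^{1/(1-\sigma)}},\qquad\text{so that}\qquad
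\sum_k\eps_k<\infty,\qquad
\eps_k^{1-\sigma}k^{-\sigma}=\frac1{k\log k}.
\]
Let $r_k$, $\eta_k$ and $\mu_k$ be given by Lemma~\ref{measure} with
$\eps=\eps_k$. Fix $k_0$ so large that for all $k\ge k_0$ the lemma applies and
\[
r_k<\tfrac12,\qquad \tfrac34r_k<r_{k+1}<r_k,\qquad 2^{p+1}\eps_k<\tfrac12.
\]
For $k\ge k_0$ define $t_k:=2^{(k+1)p}$, $b_k:=2^{k+1}r_k$ and
\[
v_k:=\inf\{V(\zeta,t_k)/t_k:\ |\re\zeta|\le b_k\}\in[0,\infty].
\]

\smallskip
\textbf{Step 1.} We claim that if $|\re\zeta|<b_{k+1}$, then
\begin{equation}\label{horizontal}
V(\zeta,t_k)\ge\tfrac12\Psi(|\zeta|)+(1-2^p\eps_k)\,t_k\,v_{k+1}.
\end{equation}
Put $t_*=b_{k+1}^p$. Then $|\re\zeta|^p<t_*\le2^p\eps_kt_k<t_k$. Write
$t_k=(1-\vartheta)t_*+\vartheta t_{k+1}$. We have $\vartheta\le2^{-p}<1/2$ and
$\vartheta t_{k+1}\ge t_k-t_*\ge(1-2^p\eps_k)t_k$. Now \eqref{horizontal}
follows from \eqref{concave}, together with $V(\zeta,t_*)\ge\Psi(|\zeta|)$ and
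$V(\zeta,t_{k+1})\ge t_{k+1}v_{k+1}$.

\smallskip
\textbf{Step 2.} Let $|\re\zeta_0|\le b_k$, and consider the disc
$\gamma(a)=(\zeta_0+2^ka,\,t_k)$. It maps $\overline\DD$ into $\cT$, because
$b_k+2^k<2^{k+1}$. On the support of $\mu_k$,
\[
|\re(\zeta_0+2^ka)|\le3\cdot2^kr_k<b_{k+1}.
\]
So Theorem~\ref{transfer} and \eqref{horizontal} give
\[
V(\zeta_0,t_k)\ge\frac12\int\Psi(|\zeta_0+2^ka|)\,d\mu_k(a)
+(1-2\eps_k)(1-2^p\eps_k)\,t_k\,v_{k+1}.
\]
At least one of the points $\zeta_0\pm i2^k\eta_k$ has modulus at least
$2^k\eta_k$. Since $\Psi$ is increasing, Lemma~\ref{measure} shows that the
integral is at least
\[
\frac{c\,2^{kp}\eps_k^{1-\sigma}}{\log^\sigma(e+2^k)}
\ge\frac{c\,t_k}{k\log k}.
\]
Taking the infimum over $\zeta_0$, we obtain
\[
v_k\ge\frac c{k\log k}+(1-2^{p+1}\eps_k)\,v_{k+1},\qquad k\ge k_0.
\]
The product $\prod_{k\ge k_0}(1-2^{p+1}\eps_k)$ is positive, and
$\sum1/(k\log k)$ diverges. Iteration therefore gives $v_{k_0}=\infty$. In
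particular $V(0,t_{k_0})=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
It suffices to treat $n=2$. Indeed, a function on $B_2$ may be regarded as a
function of the first two variables on $B_n$, and a pluriharmonic majorant on
$B_n$ restricts to one on $B_2$.

Let $\xi=(0,t)$ be as in Proposition~\ref{infinite}. For $j\ge1$ put
$a_j=2^{-j}$. The slabs
\[
S_j:=\{(z,w)\in B:\ |w-a_j|<2^{-j-2}\}
\]
are disjoint. Apply Lemma~\ref{concentrate} with $T=j$ and a sufficiently small
$\eps=\delta_j$ satisfying $3\sqrt{\delta_j}\le2^{-j-2}$. We obtain maps $H_j$
with $\xi+H_j(\overline B)\subset\cT$. By \eqref{slab} and (b),
$|H_j\circ Q_{a_j}|\le\delta_j\le2^{-j}$ on $B\setminus S_j$. Define
\[
(f,h):=\xi+\sum_{j\ge1}H_j\circ Q_{a_j}.
\]
The maps $Q_{a_j}$ tend uniformly to the identity, and $\delta_j\to0$. So a
given compact subset of $B$ misses $Q_{a_j}^{-1}(N_{\delta_j})$ for all large
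$j$. By (b), the series converges locally uniformly, and $f,h\in\cO(B)$.
Moreover,
\begin{equation}\label{close}
\big|(f,h)-(\xi+H_j\circ Q_{a_j})\big|\le1\quad\text{on }S_j,
\end{equation}
and $|(f,h)-\xi|\le1$ outside all the slabs.

Thus every value of $(f,h)$ is within distance $1$ of a point
$(\zeta,\tau)\in\cT$. It follows that
\[
|\re f|^p\le2^{p-1}(|\re\zeta|^p+1)\le2^{p-1}(\re\tau+1)
\le2^{p-1}(\re h+2).
\]
So $|\re f|^p$ has a pluriharmonic majorant.

Suppose that $\Psi(|f|)$ had a pluriharmonic majorant $U$. By \eqref{close} and
\eqref{shift}, there is a constant $C$, independent of $j$, such that
$C(U+1)\ge\psi(\xi+H_j\circ Q_{a_j})$ on $S_j$. By \eqref{slab}, we may apply
Lemma~\ref{concentrate}(c) to $C(U\circ Q_{a_j}^{-1}+1)$. This gives
\[
C\big(U(0,a_j)+1\big)\ge j\qquad\text{for all }j,
\]
which contradicts the continuity of $U$ at the origin.
\end{proof}

\section{The sharp logarithmic substitute}\label{s:pos}

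In this section we prove Theorem~\ref{positive}. Fix $a\in\Omega$. By a
\emph{representing measure} we mean a probability measure $\nu$ with compact
support in $\Omega$ such that $\int g\,d\nu=g(a)$ for all $g\in\cO(\Omega)$.
We use the following standard duality, which also underlies Lumer's description
of his norm; see \cite[Section~7.4]{Ru2}.

\begin{lemma}\label{duality}
Let $\varphi\ge0$ be continuous on $\Omega$. If $\int\varphi\,d\nu\le M$ for
all representing measures $\nu$, then $\varphi$ has a pluriharmonic majorant.
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be compact, with $a\in K$. For real $v\in C(K)$ put
\[
\mathfrak q(v):=\inf\{\re g(a):\ g\in\cO(\Omega),\ \re g\ge v\text{ on }K\}.
\]
This functional is finite and sublinear. By the Hahn--Banach theorem, there is
a linear functional $L\le\mathfrak q$ with $L(\varphi)=\mathfrak q(\varphi)$.
It is positive, and $L(\re g)=\re g(a)$ for all $g\in\cO(\Omega)$. So it is
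given by a representing measure, and $\mathfrak q(\varphi)\le M$.

Now exhaust $\Omega$ by compact sets $K_j$. We obtain pluriharmonic functions
$U_j$ on $\Omega$ with $U_j\ge\varphi\ge0$ on $K_j$ and $U_j(a)\le M+1$. By
Harnack's theorem, a subsequence converges locally uniformly to a majorant of
$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Write $\sigma=\sigma(p)$. Since $\Psi_s$ decreases as $s$ increases, we may
assume $\sigma<s\le1$. By \eqref{shift}, we may subtract a constant from $f$
and assume $f(a)=0$. Write $f=u+iv$. Since $\Omega$ is simply connected, there
is $h\in\cO(\Omega)$ with
\[
\re h\ge1+|u|^p,\qquad A:=h(a)>0.
\]
Let $\nu$ be a representing measure. By Lemma~\ref{duality}, it suffices to
bound $\int\Psi_s(|f|)\,d\nu$ independently of $\nu$. Constants below may
depend on $p$, $s$ and $A$, but not on $\nu$.

\smallskip
\textbf{Step 1: the level sets.} The sets
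\[
E_j:=\{2^{(j-1)p}\le|h|<2^{jp}\},\qquad j\ge1,
\]
partition $\Omega$, and $|u|<2^j$ on $E_j$. For $\Lambda>0$, the function
$h/(\Lambda+h)$ has positive real part, and this real part is at least $1/4$
where $|h|\ge\Lambda$. Its integral is $A/(\Lambda+A)$. Hence
\begin{equation}\label{weak}
\nu(E_j)\lesssim2^{-jp}.
\end{equation}
Put $b_j:=\int_{E_j}|u|^p\,d\nu$. Then $\sum_jb_j\le\int\re h\,d\nu=A$.

\smallskip
\textbf{Step 2: even exponents.} Let $q\in\{2m,2m+2\}$ with $q\ge2$. Since
$p>1$, we have $|q-p|<p$. So we can fix $\beta\in(0,1)$ and $\delta>0$ with
$p\beta\ge|q-p|+\delta$ for all such $q$. For $k\ge1$ define, with principal
branches,
\[
W_k:=(2^{-kp}h)^\beta\,(1+2^{-kp}h)^{-2\beta}\in\cO(\Omega).
\]
The argument of $1+2^{-kp}h$ lies between $0$ and $\arg h$. Therefore
$|\arg W_k|\le\beta\pi/2$, and so $\re W_k\ge c|W_k|$. Also $|W_k|$ is
comparable to $2^{-p\beta|j-k|}$ on $E_j$.

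We now use Riesz's argument with the weight $W_k$. We have
$\int f^qW_k\,d\nu=0$ and $|f^q-(-1)^{q/2}v^q|\lesssim|u||f|^{q-1}$. Taking
real parts gives
\[
\int v^q|W_k|\,d\nu\lesssim\int|u||f|^{q-1}|W_k|\,d\nu.
\]
Since $|f|^q\lesssim v^q+|u||f|^{q-1}$, H\"older's inequality yields
$\int|f|^q|W_k|\,d\nu\lesssim\int|u|^q|W_k|\,d\nu$. Consequently
\begin{equation}\label{evenbound}
\int_{E_k}|f|^q\,d\nu\lesssim
\sum_j2^{-p\beta|j-k|}\int_{E_j}|u|^q\,d\nu.
\end{equation}
Put
\[
D_k:=\sum_j2^{-\delta|j-k|}b_j,\qquad\text{so that}\qquad
\sum_kD_k\lesssim1.
\]
For $q=2m+2$ we have $\int_{E_j}|u|^q\,d\nu\le2^{j(q-p)}b_j$, and
\eqref{evenbound} gives
\begin{equation}\label{upper}
\int_{E_k}|f|^{2m+2}\,d\nu\lesssim2^{k(2m+2-p)}D_k.
\end{equation}
For $q=2m\ge2$, H\"older's inequality and \eqref{weak} give
$\int_{E_j}|u|^q\,d\nu\lesssim2^{j(q-p)}b_j^{q/p}$. Inserting this in
\eqref{evenbound} and applying H\"older's inequality to the sum, we get
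\begin{equation}\label{lower}
\int_{E_k}|f|^{2m}\,d\nu\lesssim2^{k(2m-p)}D_k^{2m/p}.
\end{equation}
If $m=0$, then \eqref{lower} is just \eqref{weak}.

\smallskip
\textbf{Step 3: interpolation and summation.} Let $\alpha=(2m+2-p)/2$. Then
\[
p=2m\alpha+(2m+2)(1-\alpha),\qquad
\frac{2m\alpha}p+1-\alpha=1-\sigma.
\]
So \eqref{upper}, \eqref{lower} and H\"older's inequality give
\[
\int_{E_k}|f|^p\,d\nu\lesssim D_k^{1-\sigma}.
\]
On the part of $E_k$ where $|f|\ge2^{k/2}$, we have
$\Psi_s(|f|)\lesssim k^{-s}|f|^p$. On the rest of $E_k$, we have
$\Psi_s(|f|)\le2^{kp/2}$. Using \eqref{weak}, we conclude that
\begin{align*}
\int\Psi_s(|f|)\,d\nu
&\lesssim\sum_kk^{-s}D_k^{1-\sigma}+\sum_k2^{-kp/2}\\
&\lesssim\Big(\sum_kk^{-s/\sigma}\Big)^{\sigma}
\Big(\sum_kD_k\Big)^{1-\sigma}+1.
\end{align*}
Since $s>\sigma$, the right side is bounded independently of $\nu$. This proves
Theorem~\ref{positive}.
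\end{proof}

\end{document}
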